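\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\rad}{rad}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[Finite power-associative division rings]{Finite power-associative division rings in low characteristics}
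\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It is proved that every finite power-associative division ring is a field. The classical theorem of Albert and McCrimmon assumes that power-associativity survives scalar extension. This assumption is removed here in characteristics $5$, $3$ and $2$, where it is not known in advance. In odd characteristic, a finite ring that is a union of subfields is shown to be a field. In characteristic $2$ this fails, but a study of the commutator Lie algebra shows that such a ring either has a subfield of more than half its dimension, or has $64$ elements and a very particular shape. For a division ring, both alternatives leave only the fields.
\end{abstract}

\maketitle

\section{Introduction}

In this paper a \emph{ring} has an identity element $1\ne 0$ and need not be associative. A \emph{subfield} is a subring that contains $1$ and is a field. A finite ring without zero divisors is a finite \emph{division ring}, or \emph{semifield} (see \cite{Knuth}). It is an algebra over a prime field $\FF_p$. An algebra is \emph{power-associative} if each of its elements generates an associative subalgebra, and \emph{strictly power-associative} if this remains true after any extension of the ground field.

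By Wedderburn's theorem, finite associative division rings are fields, and Artin and Zorn extended this to alternative rings. Albert \cite{Albert52,Albert58} proved that finite strictly power-associative division rings of characteristic not $2$ are fields, and McCrimmon \cite{McCrimmon66} gave a proof that avoids the classification of simple Jordan algebras (see also \cite{McCrimmon69}). In characteristic $p\geq 7$ strictness is not needed, and for this reason the theorem is usually stated for characteristic different from $2$, $3$ and $5$ (see \cite[Chapter V]{Schafer}).

The obstacle in these three characteristics is that the identities involved have degree larger than the size of the prime field, so they cannot be linearized. Nor can one appeal to a primitive element, since there are finite semifields that have none \cite{Rua}. As far as we know, the question has remained open in characteristic $2$, and for semifields with center $\FF_3$ or $\FF_5$. Our purpose is to settle it.

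\begin{theorem}\label{th:main}
Every finite power-associative division ring is a field.
\end{theorem}

We say that a finite ring is \emph{covered by fields} if each of its elements lies in a subfield. Such a ring has prime characteristic, is power-associative, and has no nonzero nilpotent elements. A finite power-associative division ring is covered by fields.

We will often use \emph{Chevalley's theorem} \cite{Chevalley}: a polynomial in $n$ variables over a finite field, of degree less than $n$, that vanishes at the origin has another zero. It disposes at once of the strict case. We recall the argument, for which no novelty is claimed; generic norms are also the tool in \cite{McCrimmon66}.

\begin{proposition}\label{pr:strict}
If $\cA$ is covered by fields and strictly power-associative over $\FF_p$, then $\cA$ is a field.
\end{proposition}
\begin{proof}
Let $r$ be the dimension of the unital subalgebra generated by a generic element. The generic norm is a form of degree $r$ on $\cA$, and it does not vanish at any $x$ that is invertible in $\FF_p[x]$ (see \cite[Chapter VI, \S 3]{Jacobson}). By Chevalley's theorem $r\geq\dim\cA$. Hence a scalar extension of $\cA$ is generated by one element, so $\cA$ is commutative and associative, and it is a field.
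\end{proof}

Section \ref{se:5} deals with characteristic $p\geq 5$, where a short argument gives the identities required by the criteria of Albert and Kokoris. In Section \ref{se:3} the characteristic is $3$. There the obstruction to the identity of degree four turns out to be a family of derivations of square zero, and the obstruction to the Jordan identity is eliminated by deforming idempotents. In both sections it is enough to assume that the ring is covered by fields.

Characteristic $2$, treated in Section \ref{se:2}, needs a different method, because there are rings covered by fields that are not fields. The commutator makes such a ring a Lie algebra, in which squaring fails to be a $2$-mapping by a biderivation. We prove that this Lie algebra is solvable, and deduce a structure theorem (Theorem \ref{th:structure}) from which Theorem \ref{th:main} follows.

\section{Characteristic $p\geq 5$}\label{se:5}

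We begin with some remarks that are valid for any odd $p$. If $\cA$ is covered by fields, so is the commutative ring $\cA^+$ with product $\frac12(xy+yx)$, and powers are the same in both rings. If $\cA^+$ is a field, it is spanned by the powers of one element, and then $\cA$ is a field. Hence, in this section and the next, \emph{we assume that $\cA$ is commutative and covered by fields}.

Denote by $L_x$ the multiplication by $x$, and put $x^{m+1}=x^mx$. Let $\kk$ be an algebraic closure of $\FF_p$. For a commutative associative $\kk$-algebra $R$, write $\cA_R=\cA\otimes_{\FF_p}R$, and define $x\mapsto x^\varphi$ on $\cA_R$ by $(a\otimes r)^\varphi=a\otimes r^p$. For any subfield $F$, the algebra $F\otimes\kk$ has a basis of orthogonal idempotents with sum $1$. In particular, $\cA_\kk$ is spanned by idempotents.

The polynomial maps
\[
\Phi_4(x)=x^4-x^2x^2,\qquad \Phi_5(x)=x^3x^2-x^5,\qquad \Phi_6(x)=x^4x^2-x^6
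\]
vanish on $\cA$, but a priori not on $\cA_\kk$. The differential of the first one is
\begin{equation}\label{eq:dPhi4}
(d\Phi_4)_x=2L_x^3+L_xL_{x^2}+L_{x^3}-4L_{x^2}L_x .
\end{equation}

\begin{lemma}\label{le:pointwise}
Let $\Phi$ be a homogeneous polynomial map of degree $m<2p$, defined over $\FF_p$, that vanishes on $\cA$. If $m\leq p$, then $\Phi=0$. Otherwise $\Phi(x)=G(x,x^\varphi)$, with $G$ defined over $\FF_p$, homogeneous of degree $m-p$ in the first argument and linear in the second. If $m=p+1$, then $G$ is alternating.
\end{lemma}
\begin{proof}
In coordinates, $\Phi$ reduces to zero modulo the polynomials $x_i^p-x_i$. This reduction fixes the monomials with all exponents less than $p$ and lowers the degree of the others. So every monomial of $\Phi$ is divisible by some $x_i^p$. This gives $\Phi=0$ if $m<p$, and $\Phi(x)=G(x,x^\varphi)$ if $m\geq p$. The assertions for $m=p$ and $m=p+1$ follow since $G(x,x)=0$ for $x\in\cA$.
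\end{proof}

\begin{theorem}\label{th:5}
A finite ring of characteristic $p\geq 5$ covered by fields is a field.
\end{theorem}
\begin{proof}
A commutative algebra over $\kk$ is power-associative if it satisfies $\Phi_4=0$ and $p\geq 7$ (Albert \cite{Albert48}), or if it satisfies $\Phi_4=\Phi_6=0$ and $p=5$ (Kokoris \cite{Kokoris}). By Lemma \ref{le:pointwise}, $\Phi_4=0$ on $\cA_\kk$. In view of Proposition \ref{pr:strict}, it remains to show that $\Phi_6=0$ on $\cA_\kk$ when $p=5$.

Write $\Phi_6(x)=G(x,x^\varphi)$ with $G$ bilinear, so that $(d\Phi_6)_x=G(\cdot,x^\varphi)$. If $e\in\cA_\kk$ is idempotent, \eqref{eq:dPhi4} gives $L_e(2L_e-1)(L_e-1)=0$. By induction on $m$, the differential at $e$ of any nonassociative monomial in $x$ of degree $m\geq 2$ acts as $0$, $1$ and $m$ on the eigenspaces of $L_e$ for $0$, $\frac12$ and $1$, respectively. Hence $G(\cdot,e^\varphi)=(d\Phi_6)_e=0$. The elements $e^\varphi$ span $\cA_\kk$, so $G=0$.
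\end{proof}

\section{Characteristic $3$}\label{se:3}

We keep the assumptions and notation of Section \ref{se:5}, with $p=3$.

\subsection{The identity of degree four}

\begin{lemma}\label{le:Phi4}
$\Phi_4$ vanishes on $\cA_\kk$.
\end{lemma}
\begin{proof}
Write $\Phi_4(x)=G(x,x^\varphi)$ with $G$ bilinear and alternating. By \eqref{eq:dPhi4},
\[
D_x:=G(\cdot,x^\varphi)=L_{x^3}-L_x^3+[L_x,L_{x^2}]\qquad (x\in\cA_\kk).
\]
The map $x\mapsto D_x$ has zero differential, that is,
\begin{equation}\label{eq:second}
L_{x^2y+2x(xy)}-[L_x,[L_x,L_y]]+[L_y,L_{x^2}]+2[L_x,L_{xy}]=0 .
\end{equation}
Let $\mathfrak{gl}(\cA_\kk)$ act on the linear maps $\mu:\cA_\kk\to\End(\cA_\kk)$ by $(X*\mu)(y)=[X,\mu(y)]-\mu(Xy)$. This is a restricted representation, and $X$ is a derivation if and only if $X*L=0$, where $L$ is the map $y\mapsto L_y$. Equation \eqref{eq:second} says that
\begin{equation}\label{eq:star}
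L_x*L_x*L=-L_{x^2}*L .
\end{equation}
Polarizing, $L_x*L_{x^2}*L+L_{x^2}*L_x*L=L_{x^3}*L$. The difference of the two summands on the left is $[L_x,L_{x^2}]*L$. Hence, by \eqref{eq:star} again,
\[
L_x^3*L=-L_x*L_{x^2}*L=\bigl(L_{x^3}+[L_x,L_{x^2}]\bigr)*L ,
\]
and $D_x$ is a derivation.

Now take $x,y\in\cA$. As $D_y$ is a derivation, $D_x(D_yx)=(d\Phi_4)_x(D_yx)=D_y(\Phi_4(x))=0$. But $D_yx=-D_xy$, so $D_x^2=0$. Then $0=D_x^2(y^2)=2(D_xy)^2$, and $D_xy=0$ because $\cA$ has no nonzero nilpotent elements. Thus $G=0$.
\end{proof}

\subsection{Orthogonal idempotents}

We now develop as much of Albert's Peirce decomposition \cite{Albert50} as our identities allow. By Lemmas \ref{le:pointwise} and \ref{le:Phi4}, there is a trilinear map $H$ such that, for $x\in\cA_R$,
\begin{equation}\label{eq:dPhi5}
H(x,\cdot,x^\varphi)=(d\Phi_5)_x=L_{x^2}^2-L_{x^2}L_x^2-L_xL_{x^2}L_x-L_{x^3}L_x-L_{x^4}.
\end{equation}

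\begin{lemma}\label{le:Peirce}
Let $e,f$ be orthogonal idempotents of $\cA_R$, and put $P=L_e$, $Q=L_f$ and $N=[P,Q]$. Then:
\begin{enumerate}
\item $[P,N]=[Q,N]=-N$.
\item The image of $N$ lies in $\ker(P+1)+\ker(Q+1)$.
\item $Q$ preserves $\ker(P+1)$, and $-Q$ acts on it as a projection.
\item $N=-H(e,\cdot,f^\varphi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $x=\xi e+\eta f$, with indeterminates $\xi,\eta$, and $S=P+Q$. The equation $(d\Phi_4)_x=0$ gives $P^3=P$, $S^3=S$ and, from the coefficients of $\xi^2\eta$ and $\xi\eta^2$, part (i). The coefficients of $\xi^2\eta^2$ and $\xi\eta^3$ in \eqref{eq:dPhi5} give, using (i),
\begin{equation}\label{eq:coeffs}
(PQ+QP)(1-S)=0,\qquad H(e,\cdot,f^\varphi)=-N-Q(Q+1)P .
\end{equation}

We have $[S,N]=N$, and the operators $P_0=P+N$ and $Q_0=Q-N$ commute with $S=P_0+Q_0$. The components of the first equation in \eqref{eq:coeffs} for the eigenvalues $0$ and $2$ of $\ad S$ are
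\[
P_0Q_0(1-S)=0,\qquad N^2(1-S)=0 .
\]
As $N$ raises the eigenvalues of $S$ by $1$, the second of these implies $N^3=0$, so that $P_0^3=P^3+N^3+[P,[P,N]]=P_0$. Therefore $\cA_R$ is the direct sum of the joint eigenspaces of $P_0$ and $Q_0$, and the only possible pairs of eigenvalues are
\[
(0,0),\ (1,0),\ (0,1)\qquad\text{and}\qquad (-1,-1),\ (0,-1),\ (-1,0).
\]
Let $X$ be the sum of the last three eigenspaces. By (i), $N$ lowers both eigenvalues by $1$, so $N(\cA_R)\subseteq X$ and $N(X)=0$. Thus $P=P_0$ and $Q=Q_0$ both on $X$ and on $\cA_R/X$, whence $X=\ker(P+1)+\ker(Q+1)$. This gives (ii) and (iii).

Finally, $Q(Q+1)$ annihilates $X$. It also annihilates any $v$ with eigenvalues $(1,0)$, since $Qv=Nv$ has eigenvalues $(0,-1)$. The image of $P$ lies in the sum of these two spaces, so (iv) follows from \eqref{eq:coeffs}.
\end{proof}

\begin{theorem}\label{th:3}
A finite ring of characteristic $3$ covered by fields is a field.
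\end{theorem}
\begin{proof}
Fix $x\in\cA$, let $e_1,\dots,e_d$ be the primitive idempotents of $\FF_3[x]\otimes\kk$, and put $L_i=L_{e_i}$ and $N_{ij}=[L_i,L_j]$. For $l\ne m$ define
\[
\cA_{lm}=\{w\in\cA_\kk: e_lw=e_mw=-w,\ e_iw=0\text{ for }i\ne l,m\},\qquad \cO=\sum_{l\ne m}\cA_{lm}.
\]
The $e_i$ are joint eigenvectors of $L_1,\dots,L_d$ with eigenvalues in $\{0,1\}$, so $1\notin\cO$. The proof has three steps.

\begin{enumerate}
\item \emph{The image of each $N_{ij}$ lies in $\cO$.} By Lemma \ref{le:Peirce}(iii), the operators $-L_j$, $j\ne i$, act as projections on $\ker(L_i+1)$, and so does the sum of any two of them. Hence they are orthogonal projections, and their sum is $L_i-1=1$ on this space. So $\ker(L_i+1)=\bigoplus_{j\ne i}\cA_{ij}$, and Lemma \ref{le:Peirce}(ii) applies.

\item \emph{For $w\in\cO$, $L_w$ commutes with each $N_{ij}$.} We may assume $w\in\cA_{lm}$. Let $R=\kk[t]/(t^2)$ and $i\ne l,m$. Then $f=e_l+tw$ is an idempotent orthogonal to $e_i$, and $f^\varphi=e_l^\varphi$. By Lemma \ref{le:Peirce}(iv), $[L_i,L_f]=N_{il}$, so $[L_i,L_w]=0$. By Lemma \ref{le:Peirce}(i), $[L_f,N_{il}]=-N_{il}$, so $[L_w,N_{il}]=0$. By symmetry $[L_w,N_{im}]=0$. This covers all the $N_{ij}$, because $N_{lm}=\sum_{i\ne l,m}N_{il}$.

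\item \emph{$N=[L_x,L_{x^2}]$ is zero.} The operator $N$ is a linear combination of the $N_{ij}$. Let $v\in\cA$ and $w=Nv\in\cA\cap\cO$. By (i) and (ii), $w^r=N(L_w^{r-1}v)\in\cO$ for all $r\geq 1$. If $w\ne0$, some power of $w$ equals $1$, which is impossible.
\end{enumerate}

The map $x\mapsto[L_x,L_{x^2}]$ has degree $3$, so it vanishes on $\cA_\kk$ by Lemma \ref{le:pointwise}. Thus $\cA_\kk$ is a Jordan algebra, hence strictly power-associative, and Proposition \ref{pr:strict} applies.
\end{proof}

\section{Characteristic $2$}\label{se:2}

Throughout this section $\cA$ is a finite ring of characteristic $2$ covered by fields. It is not assumed to be commutative.

\subsection{The commutator algebra and the maximal subfields}

Put $s(x)=x^2$ and $[x,y]=xy+yx$. Every element is periodic under $s$, so $s$ is a permutation of $\cA$. Moreover,
\[
s(x+y)=s(x)+s(y)+[x,y],\qquad [x,s(x)]=0 .
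\]
Define
\[
T(x,y)=T_x(y)=[s(x),y]+[x,[x,y]] .
\]
Expanding $[x+y,s(x+y)]=0$ gives $T(x,y)=T(y,x)$, that is,
\begin{equation}\label{eq:sym}
[s(y),x]=[y,[y,x]]+[s(x),y]+[x,[x,y]] .
\end{equation}
Thus $T$ is additive in its first argument too, and this is the Jacobi identity. So $\cA$ is a Lie algebra over $\FF_2$, the map $T$ is bilinear and alternating, and each $T_x=\ad s(x)+(\ad x)^2$ is a derivation of this Lie algebra. From now on, the words abelian, ideal, centralizer and normalizer refer to the bracket.

The quotient $\cL=\cA/\FF_21$ inherits the bracket and the maps $s$ and $T$. An \emph{$s$-subalgebra} of $\cA$ or $\cL$ is a subspace invariant under $s$; it is closed under the bracket. An \emph{$s$-ideal} is an $s$-subalgebra that is an ideal. By \eqref{eq:sym}, the centralizer and the normalizer of an $s$-subalgebra are $s$-subalgebras. On an abelian $s$-subalgebra $s$ is linear. An example is the span $\gen{x}$ of the elements $s^i(x)$, $i\geq 0$.

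\begin{lemma}\label{le:abelianA}
Any abelian $s$-subalgebra $W$ of $\cA$ lies in a subfield.
\end{lemma}
\begin{proof}
Let $g(X)=1+a_1X+\dots+a_mX^m$, $a_m=1$, be the minimal polynomial of $s$ on $W\ne0$. For $0\ne x\in W$, divide the equation $g(s)x=0$ by $x$ in the field $\FF_2[x]$:
\[
\sum_{i=1}^m a_i\,x\,s(x)\cdots s^{i-1}(x)=1 .
\]
With any fixed bracketing, the left hand side is a polynomial map of degree at most $m$ on $W$. Compose it with a linear form that is nonzero at $1$. Chevalley's theorem gives $\dim W\leq m$. Hence $W$ is a cyclic $\FF_2[s]$-module, so $W=\gen{x}\subseteq\FF_2[x]$ for some $x$.
\end{proof}

The next lemma is a known case of Jacobson's commutativity problem for restricted Lie algebras (cf.\ \cite{Premet}). We include a short proof, and refer to \cite[Chapter 2]{SF} for the basic facts on tori.

\begin{lemma}\label{le:restricted}
A nonabelian finite-dimensional restricted Lie algebra $\frg$ over a finite field of characteristic $2$ contains an element $x\ne 0$ with $x^{[2]}=0$.
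\end{lemma}
\begin{proof}
Otherwise all the elements of $\frg$ are semisimple. Take $\frg$ nonabelian with this last property and of least dimension $n$. Its center is zero: if not, the central quotient is abelian, and each $\ad x$ is both nilpotent and semisimple. So the centralizer $\frt_x$ of any $x\ne0$ is proper. Hence it is a torus, and it is the Fitting null component of $\ad x$.

Over an algebraic closure, let $r$ be the least dimension of the Fitting null component of $\ad y$, and let $r'$ be the largest dimension of the span of the elements $y^{[2]^i}$. A generic $y$ attains both, so $r'\leq r$. There, any torus is spanned by the powers of one element, so $\dim\frt_x\leq r'\leq r\leq\dim\frt_x$. Thus the coefficient of $X^r$ in $\det(X-\ad x)$ is a form of degree $n-r<n$ without nontrivial zeros in $\frg$, against Chevalley's theorem.
\end{proof}

\begin{proposition}\label{pr:partition}
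Any $x\in\cA\setminus\FF_2$ lies in a unique maximal subfield, namely the centralizer of $\gen{x}$.
\end{proposition}
\begin{proof}
Let $C$ be the centralizer of $E=\FF_2[x]$. For $y\in C$, the abelian $s$-subalgebra $E+\gen{y}$ lies in a subfield, which is contained in $C$. Hence $C$ is a vector space over $E$, and $s(ay)=a^2s(y)$ for $a\in E$. Polarizing, $[ay,az]=a^2[y,z]$ for $y,z\in C$. Replacing $a$ by $a+1$ gives $[ay,z]=[y,az]$, and then $[a^2y,z]=a^2[y,z]$. So the bracket of $C$ is $E$-bilinear. Now
\[
a^2T(y,z)=T(ay,z)=T(z,ay)=aT(y,z),
\]
and $E\ne\FF_2$, so $T$ vanishes on $C$. Thus $C$ is a restricted Lie algebra over $E$, with $2$-mapping $s$. By Lemmas \ref{le:restricted} and \ref{le:abelianA}, $C$ is a subfield, and it contains any subfield that contains $x$. Finally, if $y$ centralizes $\gen{x}$, then $\gen{x}+\gen{y}$ lies in a subfield, so $y\in C$.
\end{proof}

The images $\bar F$ in $\cL$ of the maximal subfields $F$ will be called the \emph{components} of $\cL$. Each nonzero element of $\cL$ lies in exactly one component. If $\dim F=d$, the normal basis theorem shows that $\bar F$ is a cyclic $\FF_2[s]$-module with minimal polynomial $1+X+\dots+X^{d-1}$. Since $F$ is its own centralizer, the commutator of $\cA$ embeds $C_\cL(\bar F)/\bar F$ in $\Hom(\bar F,\FF_2)$. Hence
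\begin{equation}\label{eq:centralizer}
\dim C_\cL(\bar F)\leq 2\dim\bar F .
\end{equation}

\begin{lemma}\label{le:nil}
Let $\cM$ be an $s$-subalgebra of $\cL$, and let $x,z\in\cM$ lie in the same component. If $x\ne0$ and $\ad x$ is nilpotent on $\cM$, then so is $\ad z$.
\end{lemma}
\begin{proof}
Replace $\cM$ by its preimage in $\cA$, and lift $x$ and $z$ to a maximal subfield $F$. For $y\in F\cap\cM$, the operators $\ad y$ and $T_y$ on $\cM$ all commute. By \eqref{eq:sym}, $[y,s(u)]=[u,[y,u]]+T_yu$ for $u\in\cM$. Apply $\ad z$, and compare with the equation obtained by exchanging $y$ and $z$. The result is $(\ad z)T_y=T_z\ad y$.

Let $\cM_1$ be the Fitting one component of $\ad z$. If $u\in\cM_1$ and $[y,u]=0$, we get $T_yu=0$, and so $[s(y),u]=0$. Therefore any $u\in\cM_1$ with $[x,u]=0$ centralizes $\gen{x}$. Then $u\in F$, so $[z,u]=0$ and $u=0$. As $\ad x$ is nilpotent, $\cM_1=0$.
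\end{proof}

\subsection{Abelian subalgebras of $\cL$}

An abelian $s$-subalgebra $V$ of $\cL$ that is not contained in a component will be called a \emph{plane}. The commutator of $\cA$ induces an alternating form $B:V\times V\to\FF_2$.

\begin{lemma}\label{le:plane}
Let $V$ be a plane. Then $K=\FF_2[s\vert_V]$ is a field, $\dim_KV=2$, and the nonzero intersections of $V$ with the components are the $K$-lines. Moreover, $B=\lambda\circ\det$ for a nonzero linear form $\lambda:K\to\FF_2$, where $\det$ is taken in a $K$-basis of $V$.
\end{lemma}
\begin{proof}
Let $u,v\in V$ be nonzero and in different components, so that $u+v$ lies in a third one. If $g(s)u=0$, then $g(s)v=g(s)(u+v)$ lies in two components and is zero. It follows that all the nonzero elements of $V$ have the same annihilator, so $K$ is a field. The nonzero intersections with the components are cyclic modules, hence $K$-lines.

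By Proposition \ref{pr:partition}, each $K$-line is its own orthogonal for $B$, so $\dim_KV=2$ and $B$ is nondegenerate. Polarizing $B(v,sv)=0$ gives $B(su,v)=B(u,sv)$, and the last assertion follows.
\end{proof}

\begin{lemma}\label{le:normalizer}
Let $V\ne0$ be an abelian $s$-subalgebra of $\cL$, and let $y\in\cL$ normalize $V$.
\begin{enumerate}
\item If $V$ lies in a component $\bar F$, then $y$ normalizes $\bar F$ and acts on it as a polynomial in $s$.
\item If $V$ is a plane, then $y$ acts on $V$ as an element of $\frsl_2(K)$.
\end{enumerate}
In both cases $(\ad y)^2$ acts on $V$ as a polynomial in $s$, and the normalizer of $V$ is solvable.
\end{lemma}
\begin{proof}
(i) Lift $y$ to $\cA$. It normalizes the preimage of $V$, and hence its centralizer $F$. We may assume $y\notin F$. The operators $\delta_i=\ad s^i(y)\vert_F$ commute, and $\delta_{i+1}=\delta_i^2+\delta_is$ by \eqref{eq:sym}. So $\delta_is$ commutes with $\delta_0$, which means that $\delta_i(s\delta_0+\delta_0s)=0$ for all $i$. Thus the image of $s\delta_0+\delta_0s$ centralizes $\gen{y}$. By Proposition \ref{pr:partition} it lies in $\FF_2$. Therefore $\delta_0$ commutes with $s$ on the cyclic module $\bar F$, and is a polynomial in $s$ there.

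If $N$ is the normalizer of $F$ in $\cA$, it follows that $[[N,N],F]\subseteq\FF_2$. So the second derived algebra of $N$ centralizes $F$ and lies in $F$. Hence $N$ is solvable.

(ii) Let $\delta=\ad y\vert_V$. By \eqref{eq:sym},
\begin{equation}\label{eq:delta}
\ad s(y)\vert_V=\delta^2+\delta s .
\end{equation}
By the Jacobi identity in $\cA$, the operators $\delta$ and $\delta^2+\delta s$ are self-adjoint for $B$. So is $s$, whence $\delta s=s\delta$. Thus $\delta$ is $K$-linear, and it has trace zero because it is self-adjoint for $\lambda\circ\det$. In particular $\delta^2=\det\delta\in K$. The Lie algebra $\frsl_2(K)$ is solvable, and so is the centralizer of $V$, by (i) applied to a $K$-line.
\end{proof}

A \emph{$T$-ideal} of an $s$-subalgebra $\cM$ of $\cL$ is a subspace $I\subseteq\cM$ with $[I,\cM]+T(I,\cM)\subseteq I$. Given a $T$-ideal $I$, put
\[
\hat I=\{z\in\cM: [z,\cM]+T(z,\cM)\subseteq I\}.
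\]
This is an $s$-ideal containing $I$. Indeed, for $z\in\hat I$ and $y\in\cM$ we have $[s(z),y]=T(z,y)+[z,[z,y]]\in I$, and then $T(y,s(z))=[s(y),s(z)]+[y,[y,s(z)]]\in I$.

\begin{lemma}\label{le:Tideal}
If $\cM$ has a nonzero abelian $T$-ideal $I$, then it has a nonzero abelian $s$-ideal.
\end{lemma}
\begin{proof}
The subspace $U=\sum_{x\in I}\gen{x}$ satisfies $I\subseteq U\subseteq\hat I$, so it is an $s$-ideal with $[U,U]\subseteq I$. Hence $U$ acts on $I$ by commuting operators. For $x\in I$ we have $(\ad x)^2=0$ on $\cM$, so these operators are nilpotent by Lemma \ref{le:nil}. Thus $U$ is nilpotent, and its center is the required ideal.
\end{proof}

\subsection{Solvability of $\cL$}

A \emph{biderivation} (respectively, \emph{triderivation}) of a Lie algebra will mean an alternating bilinear (respectively, trilinear) map to the algebra that is a derivation in each argument. In characteristic not $2$, Bre\v{s}ar and Zhao \cite{BZ} showed that the biderivations of a perfect centerless Lie algebra come from its centroid. In characteristic $2$ the obstruction to this is a triderivation, and the next lemma will remove it.

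If $\beta$ is a biderivation, then
\[
\beta([x,u],[x,v])=[[x,\beta(x,v)],u]+[x,[\beta(x,u),v]]+[x,[x,\beta(u,v)]] .
\]
In characteristic $2$ the left hand side is symmetric in $u$ and $v$, so
\begin{equation}\label{eq:bider}
[\beta(x,u),[x,v]]=[\beta(x,v),[x,u]] .
\end{equation}

\begin{lemma}\label{le:trider}
Let $\frg$ be a finite-dimensional Lie algebra over an algebraically closed field of characteristic $2$, and let $J$ be an ideal with $\bar\frg=\frg/J$ simple and nonabelian. Then any triderivation $\psi$ of $\frg$ takes values in $J$.
\end{lemma}
\begin{proof}
By Engel's theorem, the elements $x$ such that $\ad x$ is not nilpotent on $\bar\frg$ form a dense subset of $\frg$. Fix such an $x$, and suppose that $\psi(x,\frg,\frg)\not\subseteq J$. Let $\frg=\bigoplus\frg_\alpha$ be the decomposition into generalized eigenspaces for $\ad x$.

\begin{enumerate}
\item The derivation $\psi(x,y,\cdot)$ annihilates $x$, so it commutes with $\ad x$. Hence $\psi(x,\frg_\alpha,\frg_{\alpha'})\subseteq\frg_\alpha\cap\frg_{\alpha'}$. Thus there is an $\alpha$ such that the map
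\[
\pi:\frg_\alpha\times\frg_\alpha\to\bar\frg_\alpha,\qquad \pi(u,v)=\psi(x,u,v)+J,
\]
is nonzero. Let $Z$ be the span of its values.

\item Equation \eqref{eq:bider}, with $\beta=\psi(y,\cdot,\cdot)$ and $v=y$, gives $[\psi(x,y,u),[x,y]]=0$. The space $\psi(x,y,\frg)$ is invariant under $\ad x$, so it centralizes $(\ad x)^jy$ for all $j\geq1$. Hence it centralizes the part of $y$ in each $\frg_{\alpha'}$ with $\alpha'\ne0$.

Taking $y=v+w$, with $v\in\frg_\alpha$ and $w\in\frg_{\alpha'}$, we see that $Z$ centralizes $X=\sum_{\alpha'\ne0,\alpha}\bar\frg_{\alpha'}$. Both $\bar\frg_0$ and $\bar\frg_\alpha$ normalize $X$, so the subalgebra generated by $X$ is an ideal. Hence $X=0$. Therefore $\alpha\ne0$ and $\bar\frg=\bar\frg_0\oplus\bar\frg_\alpha$. Taking $y\in\frg_\alpha$, and using \eqref{eq:bider} for $\psi(x,\cdot,\cdot)$, we get
\begin{equation}\label{eq:pi}
[\pi(u,w),w]=0,\qquad [[u,v],\pi(u,w)]=[[u,w],\pi(u,v)]
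\end{equation}
in $\bar\frg$, for all $u,v,w\in\frg_\alpha$.

\item For $h\in\frg_0$ we have $\psi(x,h,\frg_\alpha)=0$, so $[h,\pi(u,v)]=\pi([h,u],v)=\pi(u,[h,v])$. Hence $\bar\frg_0$ acts on $Z$ by commuting operators. Let $\xi\in Z^*$ be a common eigenvector, with character $\chi$. Then $\chi(x)=\alpha\ne 0$ and $\chi([\bar\frg_0,\bar\frg_0])=0$. As $\bar\frg$ is perfect, the form $b(u,v)=\chi([u,v])$ on $\bar\frg_\alpha$ is nonzero. We view it also as a form on $\frg_\alpha$.

By \eqref{eq:pi}, $b(u,v)\xi\pi(u,w)=b(u,w)\xi\pi(u,v)$. So, for $u$ in a dense set, the linear forms $b(u,\cdot)$ and $\xi\pi(u,\cdot)$ are nonzero and proportional. It follows that
\[
b(u,[h,w])=\chi(h)b(u,w)
\]
for all $u,w\in\bar\frg_\alpha$ and $h\in\bar\frg_0$. Hence $\ker\chi\oplus\rad b$ is a proper ideal of $\bar\frg$, and it is zero. Thus $b$ is nondegenerate, and $\bar\frg_0$ acts on $\bar\frg_\alpha$ through $\chi$.

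\item Now \eqref{eq:pi} reads $b(u,v)\pi(u,w)=b(u,w)\pi(u,v)$. Bracket with $w$ and apply $\chi$ to get $b(u,w)b(\pi(u,v),w)=0$ for all $w$. So $\pi(u,v)=0$ whenever $u\notin J$. Such elements $u$ span $\frg_\alpha$, and we have a contradiction.\qedhere
\end{enumerate}
\end{proof}

\begin{theorem}\label{th:solvable}
The Lie algebra $\cL$ is solvable.
\end{theorem}
\begin{proof}
Otherwise, let $\cM$ be a minimal nonsolvable $s$-subalgebra of $\cL$. By Lemmas \ref{le:normalizer} and \ref{le:Tideal}, $\cM$ has no nonzero abelian $T$-ideal. Let $\cS$ be a minimal nonzero $T$-ideal of $\cM$. We reach a contradiction in four steps.

\begin{enumerate}
\item \emph{$\cS$ is perfect and $C_\cM(\cS)=0$.} As the $T_y$ are derivations, $[\cS,\cS]$ and $C=C_\cM(\cS)$ are $T$-ideals. So $\cS=[\cS,\cS]$ and $C\cap\cS=0$. By minimality $\cM=\hat\cS$, whence $[C,C]\subseteq C\cap\cS=0$ and $C=0$.

\item \emph{There is an element $\gamma$ of the centroid of $\cS$, commuting with $\ad\cM$, such that $T_y=\gamma\ad y$ on $\cS$ for all $y\in\cM$.} Consider the alternating map
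\[
\psi(u,v,w)=[u,T(v,w)]+[v,T(w,u)]+[w,T(u,v)]
\]
on $\cS$. We have $\psi(u,v,\cdot)=T_{[u,v]}+\ad T(u,v)$, so $\psi$ is a triderivation. The derivations of $\cS$ act naturally on its triderivations. Hence the span of the values of all the triderivations of $\cS$ is invariant under derivations, and it is a $T$-ideal of $\cM$. It is not $\cS$, by Lemma \ref{le:trider} applied after extending scalars. So it is zero, and $\psi=0$.

By (i), for each $u\in\cS$ there is then a unique $\gamma u\in\cS$ with $T_u=\ad\gamma u$ on $\cS$, and
\[
\gamma[u,v]=T(u,v)=[\gamma u,v]=[u,\gamma v] .
\]
The derivations $T_u$ and $\ad\gamma u$ of $\cM$ agree on the ideal $\cS$, so they are equal by (i). That is, $T_yu=[y,\gamma u]$ for $y\in\cM$. Now $T_y[u,v]$ equals both $[y,[\gamma u,v]]$ and $[[y,\gamma u],v]+[u,[y,\gamma v]]$. So $[u,\gamma[y,v]]=[u,[y,\gamma v]]$ for all $u,v\in\cS$, and $\gamma$ commutes with $\ad y$.

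\item \emph{$E=\FF_2[\gamma]$ is a field, and $\cM$ is a restricted Lie algebra over $E$ with}
\begin{equation}\label{eq:2map}
s(y)=y^{[2]}+\gamma y .
\end{equation}
The kernel of any element of $E$ is a $T$-ideal, so $E$ is a field. By (i) and (ii), we may identify $\cM$ with a subring of the restricted Lie algebra $\Der_E(\cS)$, and \eqref{eq:2map} holds there. The set $\cM^\circ=\{y\in\cM:Ey\subseteq\cM\}$ is an $E$-subspace containing $\cS$. For $y\in\cM^\circ$ and $a\in E$ we have $a^2y^{[2]}=s(ay)+\gamma ay\in\cM$, so $y^{[2]}\in\cM^\circ$. Thus $\cM^\circ$ is a nonsolvable $s$-subalgebra, and $\cM^\circ=\cM$.

\item If $t^{[2]}=t$ in $\cM$, then $s(\gamma t)=0$. Lemma \ref{le:restricted} provides $x\ne0$ with $x^{[2]}=0$, and $s(x)\ne0$ forces $\gamma\ne0$. Hence \emph{$\cM$ has no nonzero toral elements.}

Let $U$ be maximal among the restricted subalgebras of $\cM$ consisting of $[2]$-nilpotent elements. Then $0\ne U\ne\cM$. By Engel's theorem some $y\notin U$ normalizes $U$, and $y$ is not $[2]$-nilpotent, by maximality. So $t=y^{[2]^j}$ is nonzero and semisimple for some $j\geq1$. Let $\frt$ be the torus over $E$ generated by $t$.

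The center $V$ of $U$ is an abelian $s$-subalgebra normalized by $y$, and $s=\gamma$ on the nonzero $E$-subspace $V_1=\{v\in V:v^{[2]}=0\}$. By Lemma \ref{le:normalizer}, $t$ acts on $V$ as a polynomial in $s$, hence on $V_1$ as an element of $E$. So $\frt$ acts on $V_1$ through a restricted $E$-linear character $\chi:\frt\to E$. The additive map $z\mapsto z^{[2]}+z$ is injective on $\frt$, hence surjective. Thus $\chi(\frt)\subseteq\{a^2+a:a\in E\}\ne E$, and $\chi=0$.

Therefore $\frt\oplus V_1$ is an abelian $s$-subalgebra. If it lies in a component, then $\ad t$ is nilpotent on $\cM$ by Lemma \ref{le:nil}, so $t=0$, which is false. If it is a plane, its field $K$ is isomorphic to $E$, because $s=\gamma$ on $V_1$. Then $\dim_E\frt=1$, so $t^{[2]}=at$ with $0\ne a\in E$, and $a^{-1}t$ is toral. This is the final contradiction.\qedhere
\end{enumerate}
\end{proof}

\subsection{The structure of $\cA$}

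\begin{theorem}\label{th:structure}
Let $\cA$ be a finite ring of characteristic $2$ covered by fields. Then one of the following holds:
\begin{itemize}
\item[\textup{(a)}] $\cA$ has a subfield $F$ with $2\dim F>\dim\cA$.
\item[\textup{(b)}] $\dim\cA=6$, some hyperplane of $\cA$ is the union of five subfields of order $8$, and every element outside this hyperplane generates a subfield of order $4$.
\end{itemize}
\end{theorem}
\begin{proof}
We may assume $\cL\ne0$. The last nonzero term of the derived series of $\cL$ is an abelian $T$-ideal. By Lemma \ref{le:Tideal}, a maximal abelian $s$-ideal $V$ of $\cL$ is nonzero.

Suppose that $V$ lies in a component $\bar F$. By Lemma \ref{le:normalizer}, $\bar F$ is an ideal, so $V=\bar F$, and $\dim\cL/C\leq\dim\bar F$ for the $s$-ideal $C=C_\cL(\bar F)$. If there were some $y\in C\setminus\bar F$, then $\bar F+\gen{y}$ would be a plane. It would equal $C$ by \eqref{eq:centralizer}, against the maximality of $V$. So $C=\bar F$ and $\dim\cL\leq2\dim\bar F$, which gives (a).

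Suppose now that $V$ is a plane. Let $K$, $B$ and $\lambda$ be as in Lemma \ref{le:plane}. Let $c\in K$ be the restriction of $s$, with minimal polynomial $f$ of degree $m$.

\begin{enumerate}
\item \emph{Each $K$-line of $V$ is a component.} Let $\bar F$ be a component that meets $V$ nontrivially. By Lemma \ref{le:normalizer}, $\bar F$ is an $s$-ideal of $\bar F+V$. Take $w\in V\setminus\bar F$ and $x\in\bar F$. Reducing modulo $\bar F$, we see that $f(s)(w+x)$ lies in $\bar F$. It also lies in the component of $w+x$, so it is zero. Reducing modulo $V$, we get $f(s)x\in V$. Hence the minimal polynomial $1+X+\dots+X^{d-1}$ of $s$ on $\bar F$ divides $f^2$. It is not a square, so it equals $f$, and $\bar F\subseteq V$.

If $\cL=V$, then (a) holds. So we assume $\cL\ne V$.

\item \emph{$m\leq2$.} Identify the preimage of $V$ in $\cA$ with $V\oplus\FF_21$. For $v\in V$ we have $s(v)=cv+q(v)1$ in $\cA$, where $q$ is a quadratic form with polar form $B$. By (i), $v\cdot s(v)$ lies in $V\oplus\FF_21$. Apply to the equation $s(v\cdot s(v))=s(v)\cdot s^2(v)$ a linear projection of $\cA$ onto $V$ that annihilates $1$. We find that the function $v\mapsto q(v)cv+q(cv)v$ has degree at most $2$ over $\FF_2$. So its third differences vanish:
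\[
\sum_{\text{cyclic}}\bigl(B(v_1,v_2)cv_3+B(cv_1,cv_2)v_3\bigr)=0 .
\]
Take $(v_1,v_2,v_3)=(u,au,bw)$, where $\det(u,w)=1$ and $a,b\in K$. Then
\[
\lambda(ab)c+\lambda(c^2ab)+\lambda(b)ca+\lambda(c^2b)a=0 .
\]
If $m\geq3$, choose $b\ne0$ with $\lambda(b)=\lambda(c^2b)=0$. As $c\notin\FF_2$, we get $\lambda(ab)=0$ for all $a$, a contradiction.

\item \emph{For $y\in\cL\setminus V$, the operator $\delta_y=\ad y\vert_V\in\frsl_2(K)$ is invertible.} Otherwise it is nilpotent. By Lemma \ref{le:nil} applied to $\gen{y}+V$, all of $\gen{y}$ acts nilpotently on $V$. So its centralizer in $V$ is a nonzero $s$-subalgebra, which contains a component $\bar F$ by (i). But $C_\cL(\bar F)=V$ by \eqref{eq:centralizer}, so $y\in V$.

\item For $y\notin V$, let $e(y)\in K^\times$ be the only eigenvalue of $\delta_y$. We have $s(y)\notin V$, and $e(s(y))=e(y)^2+ce(y)$ by \eqref{eq:delta}. So $e(y)$ is a nonzero periodic point of the map $a\mapsto a^2+ca$ on $K$. There is none if $m=1$. Hence $K=\FF_4$, where $1\mapsto c^2\mapsto c^2$ and $c\mapsto0$.

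Thus $\delta_y=c^2+\nu$ with $\nu^2=0$, and $\delta_{s(y)}=c^2+c\nu$. The operator $\delta_{y+s(y)}=(1+c)\nu$ is not invertible, so $y+s(y)\in V$ and $\nu=0$. Therefore $\delta_y=c^2$ for all $y\notin V$, and (iii) shows that $V$ has codimension $1$ in $\cL$. By (i), the components not contained in $V$ meet it trivially, so they have dimension $1$. This is (b).\qedhere
\end{enumerate}
\end{proof}

\begin{corollary}\label{co:2}
A finite power-associative division ring $\cA$ of characteristic $2$ is a field.
\end{corollary}
\begin{proof}
If $F$ is a subfield and $x\notin F$, cancellation gives $F\cap Fx=0$ and $\dim Fx=\dim F$. So in case (a) of Theorem \ref{th:structure} we have $\cA=F$.

Suppose that (b) holds, and let $\tau$ be the linear form that defines the hyperplane. Write the characteristic polynomial of the left multiplication by $x$ as $X^6+c_1(x)X^5+\dots+c_6(x)$, so that $c_i$ is a form of degree $i$. For $x\notin\FF_2$, this polynomial has no root in $\FF_2$ and is divisible by the minimal polynomial of $x$.

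If $x\notin\FF_2$ and $\tau(x)=0$, it is thus a product of two irreducible cubics, that is, one of
\[
X^6+X^2+1,\qquad X^6+X^4+1,\qquad X^6+X^5+X^4+X^3+X^2+X+1 .
\]
In all three cases $c_1+c_2+c_4=1$. If $\tau(x)=1$, it is congruent to $X^2+X+1$ modulo $X^3+1$, so $c_1+c_4=1$. Hence the polynomial
\[
c_1+c_4+(1+\tau)c_2,
\]
of degree at most $4$, vanishes at $0$ and equals $1$ outside $\FF_2$. Its restriction to a five-dimensional subspace not containing $1$ contradicts Chevalley's theorem.
\end{proof}

Theorems \ref{th:5} and \ref{th:3} and Corollary \ref{co:2} together prove Theorem \ref{th:main}.

\begin{remark}
The absence of zero divisors is needed in Corollary \ref{co:2}. Let $F\ne\FF_2$ be a finite field of characteristic $2$, and let $\lambda:F\to\FF_2$ be linear with $\lambda(1)=1$. Extend the product of $F$ to $\cA=F\oplus\FF_2j$ by
\[
j^2=j+1,\qquad xj=\lambda(x)j,\qquad jx=\lambda(x)j+x^2+x\qquad (x\in F).
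\]
Then $(j+x)^2=(j+x)+1$ for all $x\in F$. So $\cA$ is covered by fields, and it is not commutative. By Proposition \ref{pr:strict}, it is power-associative but not strictly so.

The identity element is needed too. The set $\FF_4$ with the product $x\circ y=(xy)^2$ has no zero divisors and all its elements are idempotent, so it is power-associative, but it is not a field.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Albert48} A.~A. Albert, \emph{On the power-associativity of rings}, Summa Brasil. Math. \textbf{2} (1948), 21--32.

\bibitem{Albert50} A.~A. Albert, \emph{A theory of power-associative commutative algebras}, Trans. Amer. Math. Soc. \textbf{69} (1950), 503--527.

\bibitem{Albert52} A.~A. Albert, \emph{On nonassociative division algebras}, Trans. Amer. Math. Soc. \textbf{72} (1952), 296--309.

\bibitem{Albert58} A.~A. Albert, \emph{A construction of exceptional Jordan division algebras}, Ann. of Math. (2) \textbf{67} (1958), 1--28.

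\bibitem{BZ} M.~Bre\v{s}ar and K.~Zhao, \emph{Biderivations and commuting linear maps on Lie algebras}, J. Lie Theory \textbf{28} (2018), 885--900.

\bibitem{Chevalley} C.~Chevalley, \emph{D\'emonstration d'une hypoth\`ese de M.~Artin}, Abh. Math. Sem. Univ. Hamburg \textbf{11} (1935), 73--75.

\bibitem{Jacobson} N.~Jacobson, \emph{Structure and representations of Jordan algebras}, Amer. Math. Soc. Colloq. Publ. 39, Providence, 1968.

\bibitem{Knuth} D.~E. Knuth, \emph{Finite semifields and projective planes}, J. Algebra \textbf{2} (1965), 182--217.

\bibitem{Kokoris} L.~A. Kokoris, \emph{New results on power-associative algebras}, Trans. Amer. Math. Soc. \textbf{77} (1954), 363--373.

\bibitem{McCrimmon66} K.~McCrimmon, \emph{Finite power-associative division rings}, Proc. Amer. Math. Soc. \textbf{17} (1966), 1173--1177.

\bibitem{McCrimmon69} K.~McCrimmon, \emph{A note on finite division rings}, Proc. Amer. Math. Soc. \textbf{23} (1969), 598--600.

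\bibitem{Premet} A.~A. Premet, \emph{On Cartan subalgebras of Lie $p$-algebras}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{50} (1986), 788--800.

\bibitem{Rua} I.~F. R\'ua, \emph{Primitive and non primitive finite semifields}, Comm. Algebra \textbf{32} (2004), 793--803.

\bibitem{Schafer} R.~D. Schafer, \emph{An introduction to nonassociative algebras}, Academic Press, New York, 1966.

\bibitem{SF} H.~Strade and R.~Farnsteiner, \emph{Modular Lie algebras and their representations}, Marcel Dekker, New York, 1988.

\end{thebibliography}

\end{document}
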